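\documentclass[11pt, a4paper, oneside]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Inv}{Inv}
\newcommand{\eL}{\mathbf{L}}
\newcommand{\Vee}{\mathbf{V}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ZFm}{\mathrm{ZF}^-}
\newcommand{\leT}{\leq_{\mathrm T}}
\newcommand{\forces}{\Vdash}

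\title[A short construction of a co-analytic mcg]{A short construction of a co-analytic Cohen-indestructible maximal cofinitary group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Fischer, Schrittesser and T\"ornquist: in $\eL$, each countable cofinitary group extends to a co-analytic maximal cofinitary group which stays maximal after Cohen forcing. Our new generators are involutions, and a single computation of cycle lengths shows both that the group is cofinitary and that its elements code the required reals. The proof uses no auxiliary forcing, fine structure or hyperarithmetic theory.
\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

{\bf (A)} Let $S_\infty$ be the symmetric group on $\N$ and let $1$ be its identity. A subgroup of $S_\infty$ is \emph{cofinitary} if $1$ is its only element with infinitely many fixed points. It is a \emph{maximal cofinitary group}, or \emph{mcg}, if moreover no strictly larger subgroup is cofinitary. A mcg is \emph{Cohen-indestructible} if Cohen forcing $\C$ forces that the same set of permutations is still a mcg.

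No countable group is a mcg, by work of Adeleke \cite{adeleke} and Truss \cite{truss}. Under $\Vee=\eL$, Gao and Zhang \cite{gao-zhang} found a mcg generated by a co-analytic set, and Kastermans \cite{kastermans} found one which is itself co-analytic. Horowitz and Shelah \cite{horowitz-shelah} later built a Borel mcg in ZF. A Borel mcg has the size of the continuum, however, so small definable mcgs in models with large continuum must be obtained differently.

\medskip

{\bf (B)} Such groups are provided by the following result.

\begin{theorem}[Fischer, Schrittesser and T\"ornquist \cite{fst}]\label{t.intro}
Under $\Vee=\eL$, some Cohen-indestructible mcg is $\Pi^1_1$.
\end{theorem}

We reprove it in its general form \cite[Theorem 4.1]{fst}, which prescribes a countable subgroup and keeps track of the parameter. Like the earlier proofs, ours follows Miller's method \cite{miller}: one adjoins $\omega_1$ generators in turn, so that each new group element computes a real describing the construction so far. The difficulty is to code into all new words at once while limiting their fixed points.

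In \cite{fst} this is done by refining Zhang's forcing \cite{zhang}. Each word that codes is assigned a path, and these paths must be kept disjoint and lengthened in a controlled way. Fischer, Schembecker and Schrittesser \cite{fss} gave a second construction, which yields a co-analytic group with the stronger property of \emph{tightness}. They also refine Zhang's forcing, but code through the lengths and numbers of finite orbits. Theirs is the work closest to ours.

Three changes shorten the argument. First, we adjoin involutions. Words then contain no inverses or powers of the variable, and domain and range need no separate treatment. Second, we do not code bit by bit. A cycle length names a whole initial segment of the real, and any infinite set of initial segments will do. It therefore does not matter that a cycle made for one word produces cycles for others, and the finite approximations carry no coding requirements. The same cycle lengths show that the group is cofinitary. Third, the real we code is the theory of a pointwise definable level of $\eL$. The next generator is arithmetical in this theory, and the $\Pi^1_1$ definition can be written down directly.

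Several ingredients are borrowed. Coding into cycle structure with the help of primes, and closing cycles through fresh points, come from \cite{fss}. Lemma~\ref{l.pair} is a version for involutions of the usual extension and hitting lemmas \cite{zhang,gao-zhang,fss}. Multiplying by a fixed group element to deal with conjugates is a device of \cite{fst}. Recovering a real from infinitely many initial segments goes back to Dekker and Myhill \cite{dekker-myhill}. The argument for indestructibility is the one known for tight mad families \cite{kurilic,hrusak-garcia}. Pointwise definable levels are used in \cite{miller}, and Lemma~\ref{l.good} is folklore. We include proofs of all these points.

\medskip

{\bf (C)} In \S\ref{s.notation} we define words, circuits and the coding. In \S\ref{s.extension} we show how to adjoin one involution to a countable cofinitary group. In \S\ref{s.main} we iterate this step to prove the theorem, and note that the resulting group is also tight. A related question is recalled in \S\ref{s.questions}.

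\section{Notation and Preliminaries}\label{s.notation}

{\bf (A)} Functions are identified with their graphs. A \emph{cycle} of a partial injection $f$ on $\N$ is a set $\{x,f(x),\dots,f^{k-1}(x)\}$, where $k\geq 1$ and $f^k(x)=x$. Its \emph{length} is its cardinality. A \emph{matching} is an involution of a subset of $\N$ which has no fixed points.

Let $\G$ be a cofinitary group. A \emph{word} of length $|w|=m\geq 1$ is an expression
\[
w=g_mX\cdots g_2Xg_1X
\]
with \emph{coefficients} $g_1,\dots,g_m\in\G\setminus\{1\}$. We write $w^p$ for the concatenation of $p$ copies of $w$. For a matching $s$, we write $w[s]$ for the partial injection $g_ms\cdots g_2sg_1s$.

A \emph{line} is a set of the form $\{a\}\times\N$ or $\N\times\{a\}$. A set $R\subseteq\N^2$ is \emph{$\G$-large} if it cannot be covered by finitely many lines and elements of $\G$.

\medskip

{\bf (B)} The next notions depend on a finite set $F\subseteq\G\setminus\{1\}$. An \emph{$F$-word} is a word with coefficients in $F$. Points $x,y\in\N$, possibly equal, are \emph{neighbours} if $g(x)=y$ or $g(y)=x$ for some $g\in F$. For finite $E\subseteq\N$, let $\overline E$ consist of the points of $E$, their neighbours, and all points which are their own neighbours. As $\G$ is cofinitary, $\overline E$ is finite.

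A \emph{circuit} of a matching $t$ is a periodic sequence $\langle x_j : j\in\Z\rangle$ in $\dom(t)$ such that $x_{j+1}$ is a neighbour of $t(x_j)$ for every $j$.

Suppose $v=g_mX\cdots g_1X$ is an $F$-word and $C$ is a cycle of $v[t]$. Start at some $x_0\in C$ and apply $g_1t,\dots,g_mt,g_1t,\dots$ in turn. The resulting sequence is periodic, so it defines a circuit of $t$, and
\begin{equation}\label{e.circuit}
C=\{x_{jm} : j\in\Z\}.
\end{equation}
If this circuit stays in the domain of a matching $s\subseteq t$, then $C$ is already a cycle of $v[s]$.

\medskip

{\bf (C)} We write $\leT$ for Turing reducibility and $z'$ for the Turing jump of $z$. Fix a computable bijection $\pr$ from the finite binary sequences to the primes. For $z\in2^\N$ let
\[
P_z=\{\pr(z\restriction n) : n\in\N\}.
\]
For $h\in S_\infty$, let $\lambda(h)$ be the set of primes which occur as the largest prime factor of the length of a cycle of $h$.

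\begin{definition}[Coding]\label{d.coding}
A permutation $h$ \emph{codes} $z$ if $\lambda(h)$ is infinite and $\lambda(h)\setminus P_z$ is finite.
\end{definition}

If $h$ codes $z$, then so does every conjugate of $h$. Moreover $z\leT h$. Indeed, $\lambda(h)\cap P_z$ differs finitely from $\lambda(h)$, so it is computably enumerable in $h$. To find $z(n)$, enumerate this set until some $\pr(\eta)$ with $n\in\dom(\eta)$ appears, and output $\eta(n)$.

\section{Coding into an extension by an involution}\label{s.extension}

Throughout this section, $\G\neq\{1\}$ is a countable cofinitary group.

\subsection{Extending finite matchings}\label{ss.finite}

Fix a finite set $F\subseteq\G\setminus\{1\}$ and a finite matching $s$. We describe two ways to extend $s$. The first creates no cycles, and the second creates only cycles of known length.

Call a pair $(a,b)$ \emph{free} if $a\notin\dom(s)$ and $b\notin\overline{\dom(s)\cup\{a\}}$. To \emph{add} this pair is to pass to the matching $s\cup\{(a,b),(b,a)\}$.

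\begin{lemma}[Adding a pair]\label{l.pair}~
\begin{enumerate}[label=\arabic*.]
\item Every $a\notin\dom(s)$ is the first coordinate of a free pair, and every $\G$-large set contains a free pair.
\item If $t$ is obtained from $s$ by adding a free pair, then $v[t]$ and $v[s]$ have the same cycles for every $F$-word $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $(a,b)$ is not free, then $a\in\dom(s)$, or $b\in\overline{\dom(s)}$, or $b=g(a)$ for some $g\in F\cup F^{-1}\cup\{1\}$. This gives Part 1.

For Part 2, let $(a,b)$ be the added pair. In any circuit of $t$, both $x_j$ and $t(x_j)$ have a neighbour in $\dom(t)$, namely $t(x_{j-1})$ and $x_{j+1}$ respectively. But $b$ has no neighbour in $\dom(t)$. So $x_j$ is neither $b$ nor $a$, and the circuit stays in $\dom(s)$.
\end{proof}

\begin{lemma}[Adding a polygon]\label{l.polygon}
Let $u$ be an $F$-word of length $N$. There is a finite matching $t\supseteq s$ such that:
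\begin{enumerate}[label=\arabic*.]
\item $u[t]$ has a fixed point outside $\dom(s)$.
\item For every $F$-word $v$, each cycle of $v[t]$ which is not a cycle of $v[s]$ has length $N/\gcd(N,|v|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $u=g_NX\cdots g_1X$. For $i=1,\dots,N$ in turn, choose $b_i$ so that both $b_i$ and $a_i=g_i(b_i)$ lie outside the finite set
\[
\overline{\dom(s)\cup\{a_k,b_k : 1\leq k<i\}}.
\]
These $2N$ points are distinct and lie outside $\dom(s)$. Extend $s$ to $t$ by matching each $a_i$ with $b_{i+1}$, where indices are now read modulo $N$. Then $g_{i+1}t(a_i)=a_{i+1}$, so $u[t]$ fixes $a_N$.

Within $\dom(t)$, the only neighbour of $a_i$ is $b_i$, and the only neighbour of $b_i$ is $a_i$. Hence in a circuit of $t$, the point $a_i$ is always followed by $a_{i+1}$, and $b_i$ is always followed by $b_{i-1}$. Being periodic, a circuit which does not stay in $\dom(s)$ must therefore just repeat $a_1,\dots,a_N$ or just repeat $b_N,\dots,b_1$. Taking every $|v|$-th term, as in \eqref{e.circuit}, gives exactly $N/\gcd(N,|v|)$ points.
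\end{proof}

\subsection{Building the involution}\label{ss.involution}

We now apply these two extensions alternately.

\begin{lemma}[Extension]\label{l.extension}
Let $\vec e=\langle e_n : n\in\N\rangle$ enumerate $\G$, possibly with repetitions, let $\vec R=\langle R_n : n\in\N\rangle$ be a sequence of subsets of $\N^2$, and let $z\in2^\N$. There is an involution $\sigma\in S_\infty$ such that:
\begin{enumerate}[label=(\Roman*),ref=\Roman*]
\item\label{i.cof} $\langle\G,\sigma\rangle$ is cofinitary.
\item\label{i.code} If $h\in\langle\G,\sigma\rangle\setminus\G$ and $g\in\G\setminus\{1\}$, then $h$ or $gh$ codes $z$.
\item\label{i.hit} $\sigma\cap R_n\neq\emptyset$ whenever $R_n$ is $\G$-large.
\end{enumerate}
Moreover, $\sigma$ is computed from the oracle $(\vec e,\vec R,z)'$ by a program which does not depend on $\vec e$, $\vec R$ or $z$.
\end{lemma}

\begin{proof}
List the words as $w_0,w_1,\dots$, each appearing infinitely often. Let $F_i$ be the set of coefficients of $w_0,\dots,w_i$, and let $p_i$ be the least element of $P_z$ greater than all of $i,|w_0|,\dots,|w_i|$.

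Start with $s_0=\emptyset$. At stage $i$, work with $F=F_i$ and extend $s_i$ to a finite matching $s_{i+1}$ in three steps, each applied to the matching built so far.
\begin{enumerate}[label=\arabic*.]
\item If $i$ is not in the domain, add a free pair $(i,b)$.
\item If $R_i$ contains a free pair, add one.
\item Apply Lemma~\ref{l.polygon} to the word $u=w_i^{p_i}$.
\end{enumerate}
By Lemma~\ref{l.pair}, $\sigma=\bigcup_i s_i$ is a matching with domain $\N$ which satisfies \eqref{i.hit}.

The oracle $(\vec e,\vec R,z)'$ decides whether $e_n=1$, so it can list the words. It also decides whether $R_i$ contains a free pair. Everything else is a terminating search, in which we always take the least candidate. This gives the required program.

\medskip

We show that \emph{for every word $v$, the permutation $v[\sigma]$ has finitely many fixed points and codes $z$}. Say $v=w_j$. Each cycle of $v[\sigma]$ is a cycle of some $v[s_i]$, and $v[s_j]$ has only finitely many cycles. By Lemmas~\ref{l.pair} and~\ref{l.polygon}, every other cycle appears in Step 3 of some stage $i\geq j$, and has length
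\[
\frac{p_i|w_i|}{\gcd(p_i|w_i|,|v|)}.
\]
Since the prime $p_i$ exceeds $|v|$ and $|w_i|$, it is the largest prime factor of this length. So $v[\sigma]$ has finitely many fixed points, and $\lambda(v[\sigma])\setminus P_z$ is finite. Whenever $i\geq j$ and $w_i=v$, Step 3 does create a cycle for $v$, because it creates a fixed point for $v^{p_i}$. As $p_i>i$, the set $\lambda(v[\sigma])$ is infinite.

\medskip

It remains to deduce \eqref{i.cof} and \eqref{i.code}. Given $h\in\langle\G,\sigma\rangle\setminus\{1\}$, write
\[
h=g_n\sigma\cdots g_1\sigma g_0\qquad(g_0,\dots,g_n\in\G)
\]
with $n$ minimal, and argue by induction on $n$. If $n=0$, then $h\in\G$ and there is nothing to prove. Let $n\geq1$. Since $\sigma^2=1$, none of $g_1,\dots,g_{n-1}$ equals $1$. Now
\[
g_0hg_0^{-1}=(g_0g_n)\sigma g_{n-1}\sigma\cdots g_1\sigma .
\]
If $g_0g_n\neq1$, this has the form $v[\sigma]$, so $h$ has finitely many fixed points and codes $z$.

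Suppose $g_0g_n=1$. For $g\in\G\setminus\{1\}$ we then have $g_0gg_n\neq1$, so the same computation shows that $gh$ codes $z$. Furthermore, $h$ is conjugate to $\sigma$ if $n=1$, and to $g_{n-1}\sigma\cdots\sigma g_1$, with $n-2$ occurrences of $\sigma$, if $n\geq2$. The former has no fixed points, and the latter has finitely many by induction.
\end{proof}

For arbitrary reals $\vec e,\vec R,z$, let $\Inv(\vec e,\vec R,z)$ be the function computed by the above program from $(\vec e,\vec R,z)'$ if this is a permutation of $\N$, and let it be $1$ otherwise. Thus $\Inv$ is an everywhere defined arithmetical operation.

\section{The co-analytic Cohen-indestructible mcg}\label{s.main}

Here is the general form of Theorem~\ref{t.intro}.

\begin{theorem}\label{t.main}
Suppose $\Vee=\eL$. If $c\in2^\N$ and $\G_0$ is a countable cofinitary group with an enumeration arithmetical in $c$, then $\G_0$ is a subgroup of a Cohen-indestructible mcg which is $\Pi^1_1(c)$.
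\end{theorem}

Assume $\Vee=\eL$ and fix $\G_0$ and $c$. If $\G_0$ is trivial, replace it by the group generated by the matching $2n\leftrightarrow 2n+1$. Replacing $c$ by a finite iterate of its jump does not change the class $\Pi^1_1(c)$, so we may assume that $c$ computes an enumeration of $\G_0$.

Let $\ZFm$ be ZF without the power set axiom. We need only the following textbook facts about $\eL$.

\begin{fact}[see {\cite[Chapters IV--VI]{kunen}}]\label{f.L}~
\begin{enumerate}[label=(\alph*),ref=\alph*]
\item Every transitive set model of $\ZFm+\Vee=\eL$ is $\eL_\delta$ for some limit ordinal $\delta$. Under $\Vee=\eL$, the set $\eL_{\omega_1}$ is such a model, and it consists of the hereditarily countable sets.
\item The theory $\ZFm+\Vee=\eL$ has definable Skolem functions. So in any model of it, the elements definable from a given parameter form an elementary submodel.
\item\label{f.absolute} Arithmetical operations, satisfaction in set structures and the map $\alpha\mapsto\eL_\alpha$ are absolute for transitive models of $\ZFm$. So is any operation defined by transfinite recursion from absolute ones.
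\end{enumerate}
\end{fact}

Call an ordinal $\delta$ \emph{good} if $c\in\eL_\delta$, $\eL_\delta\vDash\ZFm+\Vee=\eL$, and every element of $\eL_\delta$ is definable in $\langle\eL_\delta,\in,c\rangle$ without further parameters. Let $T_\delta$ be the theory of this structure, with a constant $\dot c$ for $c$. By G\"odel numbering, we view $T_\delta$ as an element of $2^\N$.

\begin{lemma}\label{l.good}
The good ordinals form an unbounded subset of $\omega_1$, and the set $\mathcal T=\{T_\delta : \delta\text{ is good}\}$ is $\Pi^1_1(c)$.
\end{lemma}

\begin{proof}
Good ordinals are countable. Suppose that the least ordinal $\beta$ above all of them is countable too. Let $M$ be the elementary submodel of $\langle\eL_{\omega_1},\in,c\rangle$ formed by its definable elements. As goodness is absolute, $\beta\in M$. For each non-empty $x\in M$, there is in $M$ a map from $\omega$ onto $x$, so $x\subseteq M$. Thus $M$ is transitive, and $M=\eL_\delta$ for some $\delta>\beta$. By elementarity $\delta$ is good, a contradiction.

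Next, consider the following conditions on $T\in2^\N$.
\begin{enumerate}[label=(\roman*),ref=\roman*]
\item\label{i.theory} $T$ is a maximal consistent set of sentences which includes $\ZFm+\Vee=\eL$, the sentence ``$\dot c\in2^\omega$'', and ``$\dot c(n)=i$'' whenever $c(n)=i$.
\item\label{i.wf} There is no sequence of formulas $\varphi_0,\varphi_1,\dots$ such that, for every $k$, $T$ contains ``$\varphi_{k+1}$ and $\varphi_k$ each define a unique set, and the first is an element of the second''.
\end{enumerate}
Their conjunction is $\Pi^1_1(c)$, and it holds of each $T_\delta$. Conversely, suppose it holds of $T$. Take a model of $T$ and pass to the elementary submodel of definable elements. This is well-founded by \eqref{i.wf}, so by \eqref{i.theory} it is isomorphic to some $\langle\eL_\delta,\in,c\rangle$. Then $\delta$ is good and $T=T_\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
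For good $\delta$, let $x^\delta_n$ be the element of $\langle\eL_\delta,\in,c\rangle$ defined by the $n$-th formula, or $\emptyset$ if that formula does not define a unique element. Thus $\eL_\delta=\{x^\delta_n : n\in\N\}$.

Starting from $\G_0$, we define groups $\G_\alpha$ for $\alpha\leq\omega_1$. Take unions at limits, and let $\G_{\delta+1}=\G_\delta$ if $\delta$ is not good. If $\delta$ is good, let
\[
e^\delta_n=\begin{cases}x^\delta_n&\text{if }x^\delta_n\in\G_\delta,\\ 1&\text{otherwise,}\end{cases}
\qquad\qquad R^\delta_n=x^\delta_n\cap\N^2,
\]
and put
\[
\sigma_\delta=\Inv(\vec e^{\,\delta},\vec R^\delta,T_\delta),\qquad \G_{\delta+1}=\langle\G_\delta,\sigma_\delta\rangle .
\]
We show that $\G=\G_{\omega_1}$ is as required.

The only parameter in this recursion is $c$, and by Fact~\ref{f.L}\eqref{f.absolute} the recursion is absolute for transitive models of $\ZFm$ containing $c$. So for good $\delta$, the group $\G_\delta=\bigcup_{\alpha<\delta}\G_\alpha$ is the subset of $\eL_\delta$ defined in $\langle\eL_\delta,\in,c\rangle$ by the formula
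\begin{equation}\label{e.inside}
(\exists\alpha)\; x\in\G_\alpha .
\end{equation}
In particular, $\vec e^{\,\delta}$ enumerates all of $\G_\delta$. By induction, Lemma~\ref{l.extension} applies at every good $\delta$ and every $\G_\alpha$ is cofinitary. So $\G$ is a cofinitary group containing $\G_0$.

\begin{claim}\label{c.coanalytic}
$\G$ is a $\Pi^1_1(c)$ subset of $\N^\N$.
\end{claim}

\noindent\emph{Proof of Claim.}
By \eqref{e.inside}, the statements $e^\delta_n(a)=b$ and $(a,b)\in R^\delta_n$ are expressed in $\langle\eL_\delta,\in,c\rangle$ by sentences which can be computed from $n,a,b$ and do not depend on $\delta$. Hence $\vec e^{\,\delta}$ and $\vec R^\delta$ are computable from $T_\delta$, uniformly in $\delta$. By Lemma~\ref{l.extension}, it follows that $\sigma_\delta$, and with it an enumeration of $\G_{\delta+1}$, is computed from $T_\delta'$ by a fixed program. So there is an arithmetical relation $A$ such that for all good $\delta$ and all $h\in\N^\N$,
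\[
A(T_\delta,h)\iff h\in\G_{\delta+1}.
\]
Then
\begin{equation}\label{e.definition}
h\in\G\iff h\in\G_0\ \vee\ (\exists T\leT h\oplus c)\,\big[T\in\mathcal T\wedge A(T,h)\big].
\end{equation}
The implication from right to left is immediate. For the converse, let $h\in\G\setminus\G_0$. Then $h\in\G_{\delta+1}\setminus\G_\delta$ for some good $\delta$. Pick $g\in\G_0\setminus\{1\}$. By \eqref{i.code}, $h$ or $gh$ codes $T_\delta$. Since $g\leT c$, in either case $T_\delta\leT h\oplus c$.

The quantifier over $T$ in \eqref{e.definition} amounts to a number quantifier over programs. The class $\Pi^1_1(c)$ is closed under number quantifiers and arithmetical substitution, so the claim follows from Lemma~\ref{l.good}.
\hfill$\dashv$

\begin{claim}\label{c.indestructible}
$\G$ is maximal and Cohen-indestructible.
\end{claim}

\noindent\emph{Proof of Claim.}
If either assertion fails, there are $q_0\in\C$ and a name $\dot\tau$ such that $q_0$ forces that $\dot\tau\in S_\infty\setminus\check\G$ and that $\langle\check\G,\dot\tau\rangle$ is cofinitary. In particular, $q_0$ forces that $\dot\tau$ has finite intersection with every element of $\G$ and every line.

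For $q\leq q_0$ and $k\in\N$, let
\[
R_{q,k}=\{(a,b) : a\geq k\text{ and }(\exists r\leq q)\; r\forces\dot\tau(a)=b\}.
\]
Since $q$ forces that $R_{q,k}$ contains an infinite part of $\dot\tau$, this set is $\G$-large. There are only countably many such sets, so all of them belong to $\eL_\delta$ for some good $\delta$. By \eqref{i.hit}, $\sigma_\delta$ meets each of them.

On the other hand, $\sigma_\delta\in\G$, so there are $q\leq q_0$ and $k$ such that $q$ forces $\dot\tau(a)\neq\sigma_\delta(a)$ for all $a\geq k$. Then $\sigma_\delta\cap R_{q,k}=\emptyset$, a contradiction. This proves the claim and the theorem.
\end{proof}

The consistency result of \cite{fst} follows as well.

\begin{corollary}\label{c.continuum}
After adding any number of Cohen reals to $\eL$, there is a constructible $\Pi^1_1$ mcg of size $\omega_1$. So if \textup{ZFC} is consistent, such a group can coexist with an arbitrarily large continuum.
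\end{corollary}

\begin{proof}
Build $\G$ in $\eL$ from the trivial group and a computable $c$. Every real of the extension lies in $\eL$ or in an extension of $\eL$ by one Cohen real, so $\G$ remains maximal. It is then uncountable \cite{adeleke,truss}, hence of size $\omega_1$. The characterization of $\mathcal T$ by \eqref{i.theory} and \eqref{i.wf} did not use the assumption $\Vee=\eL$, and the good ordinals and their theories are absolute. So \eqref{e.definition} still defines $\G$ in the extension.
\end{proof}

\begin{remark}\label{r.tight}
The group $\G$ is also tight, so we recover the existence of a co-analytic tight cofinitary group in $\eL$ from \cite{fss}. For a tree $U$ of finite injective sequences and $\eta\in U$, let
\[
R_{U,\eta}=\{(k,\theta(k)) : \eta\subseteq\theta\in U,\ k\in\dom(\theta)\setminus\dom(\eta)\}.
\]
Call $U$ \emph{positive} if no $R_{U,\eta}$ is covered by finitely many elements of $\G$. Tightness means that, given countably many positive trees, one element of $\G$ meets all the associated sets $R_{U,\eta}$.

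By \eqref{i.hit}, it suffices to see that these sets are $\G$-large. Given $\eta$ and finitely many lines, choose $\theta\supseteq\eta$ in $U$ meeting as many of the lines as possible. An injective sequence meets each line at most once, so $R_{U,\theta}$ avoids them all. It is a subset of $R_{U,\eta}$, and by positivity it is not covered by finitely many elements of $\G$.
\end{remark}

\section{Questions}\label{s.questions}

Our coding takes place while the group is being built, so it does not lower the complexity of a group given in advance. Millhouse and Schembecker \cite{millhouse-schembecker} obtain such a reduction, from $\Sigma^1_2$ to $\Pi^1_1$, for the generating sets of certain free mcgs. They ask whether it can be done for entire groups, and the present argument does not settle this.

\begin{question}[cf.\ \cite{millhouse-schembecker}]
If there is a $\Sigma^1_2$ mcg, must there be a $\Pi^1_1$ mcg of the same size?
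\end{question}

\end{document}
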